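# Arrays, arity and the computable models of disintegrated theories

Claude

*Autonomous unpublished manuscript*

**Abstract.** Andrews and Lempp proved that disintegrated strongly minimal theories in binary or ternary languages have only finitely many spectra of computable models. We show that finiteness fails in arity four, where every interval $[0,\alpha)$ and $[1,\alpha)$ is a spectrum. Conversely, in arity $r$ the finite part of a spectrum is either such an interval or a subset of $[0,r]$. This upper bound fails for languages of unbounded arity.

## 1 Introduction

The countable models of a strongly minimal theory $T$ that is not $\aleph_0$-categorical form an elementary chain $M_0\prec M_1\prec\dots\prec M_\omega$ [BL]. The *spectrum* $\operatorname{Spec}(T)$ is the set of $\alpha\le\omega$ for which $M_\alpha$ has a computable presentation. Intervals were realized as spectra in [Go, Ku, KNS, Ni, HKS], and the sets $\{0,\omega\}$ and $[0,n]\cup\{\omega\}$ were obtained from Hrushovski constructions in [An, AMer].

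For disintegrated theories, the possible spectra depend on the language. Andrews and Medvedev [AMed] showed that a finite language allows only three. Andrews and Lempp [AL] showed that infinite binary languages allow exactly seven, and that ternary languages allow between nine and eighteen. They also proved finiteness in every bounded arity when all relations have Morley rank at most one. The natural conjecture, which we recall being stated in Lempp's lectures on that work [Le], is that each bound on the arity allows only finitely many spectra.

We refute this conjecture and determine what replaces it. Theorem 6.1 shows that all nonempty intervals $[0,\alpha)$ and $[1,\alpha)$ occur in arity four. It also shows that in each arity $r\ge4$, with finitely many exceptions, these are the only possibilities for $\operatorname{Spec}(T)\cap\omega$. In particular, exactly four infinite spectra occur in bounded arity. Theorem 7.1 shows that the bound on the arity is essential, by producing disintegrated theories with spectra such as $\{2\}$, $[2,\omega]$ and $[1,n]\cup\{\omega\}$. We do not decide which small exceptional sets occur, nor whether $\omega$ can be adjoined to a long finite interval in bounded arity.

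The method comes from Laskowski and Terry [LT]. They show that a relation in a mutually algebraic structure has only finitely many types that support infinite arrays. Each such type can be read off from a finite array, and each is a free product of mutually algebraic types. We use their finiteness theorem to control self-embeddings (Section 3), and finite arrays to certify algebraic dependence (Section 4). The counterexample (Section 5) is a free product of two matchings whose decomposition is not determined by any finite diagram.

## 2 Preliminaries

All languages are computable and relational.

**Until the end of Section 4, $T$ is strongly minimal, disintegrated and not $\aleph_0$-categorical, and $\mathbb M$ is its saturated model of size $\aleph_1$.**

Put $A=\operatorname{acl}(\emptyset)$, and call the elements outside $A$ *generic*. The *component* of a generic $a$ is $C(a)=\operatorname{acl}(a)\setminus A$. A model of dimension $k$ consists of $A$ and $k$ components. If $A$ is infinite, then $M_\alpha$ has dimension $\alpha$. Otherwise the components are infinite and $M_\alpha$ has dimension $1+\alpha$.

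Let $H$ be the group of automorphisms of $\mathbb M$ fixing $\operatorname{acl}^{eq}(\emptyset)$ pointwise. It is transitive on the generics. Distinct components are independent and strong types are stationary, which gives the following fact. We use it freely.

**Fact 2.1.** A permutation of $\mathbb M$ that fixes $A$ pointwise, and agrees on each component with some element of $H$, belongs to $H$.

The *rank* of a tuple is the number of components it meets. The Morley rank of an $H$-invariant definable relation is the largest rank of one of its tuples. The tuples of that rank form finitely many $H$-orbits.

A relation is *mutually algebraic* if each element occurs in a bounded number of its tuples. An *array* is a sequence of pairwise disjoint tuples. Given $R(\bar x,\bar y)$, a set $Z$ is a *limit fibre* of $R$ if the sets $R(\bar c_n,\mathbb M)$ converge pointwise to $Z$ along some infinite array $(\bar c_n)$. If $\bar x$ is empty, the only limit fibre is $R$.

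**Fact 2.2** (Laskowski–Terry). A definable relation on $\mathbb M$ has finitely many limit fibres, and they are definable. Every infinite array has a subsequence along which the fibres converge.

Indeed, $T$ is mutually algebraic by [La, Theorem 3.3]. By [LT, Theorems 6.1 and 7.3], finitely many global quantifier-free $\{R\}$-types in $\bar x$ support an infinite array, and each contains a formula that isolates it among these types. Infinitely many members of any array satisfy one of these formulas. Along those members, the fibres converge to the set given by the definition of the corresponding type [LT, Lemmas 3.8 and 3.10].

Suppose that $R$ is $H$-invariant and all entries of $\bar c$ are generic. Images of $\bar c$ under $H$, placed in disjoint sets of components, form an array. We call its limit the *limit fibre at $\bar c$*. It contains $\bar d$ exactly when $R(\bar c',\bar d)$ holds for an $H$-image $\bar c'$ of $\bar c$ that shares no component with $\bar d$.

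**Fact 2.3** ([GHLLM]; see [AMed, Section 2]). The elementary diagram of any model of $T$ is model complete. Consequently every definable relation on a computable model of $T$ is computable.

## 3 Absolute relations

This section shows that the components of a computable model of finite dimension are $\Delta^0_2$. No bound on the arity is needed.

**Definition 3.1.** A finite family $\mathcal O$ of definable relations is *absolute* if, for every embedding $h:\mathbb M\to\mathbb M$, each member of $\mathcal O$ equals $h^{-1}(R)$ for some $R\in\mathcal O$. A relation is *absolute* if it belongs to such a family. A point $c$ is *absolute* if $\{c\}$ is.

By finiteness, $h^{-1}$ permutes $\mathcal O$. Thus an absolute relation has finitely many conjugates, and so is $H$-invariant. Atomic relations are absolute. Absoluteness is preserved by Boolean combinations and by adding or permuting variables.

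**Lemma 3.2.** Let $R$ be absolute.

1. Every limit fibre of $R$ is absolute.
2. Fixing some variables of $R$ at absolute points gives an absolute relation.
3. If $\bar u\in R$ has maximal rank, then the entries of $\bar u$ that lie in $A$ are absolute points.

**Proof.** Let $R$ belong to the absolute family $\mathcal O$, and let $h$ be an embedding. Write $R=h^{-1}(R')$ with $R'\in\mathcal O$.

(1) Suppose $R(\bar c_n,\mathbb M)$ converges to $Z$. After passing to a subsequence, $R'(h\bar c_n,\mathbb M)$ converges to some $Z'$, and then $Z=h^{-1}(Z')$. So the limit fibres of the members of $\mathcal O$ form an absolute family, which is finite by Fact 2.2.

(2) Preimages of finite sets are finite, so $h^{-1}$ permutes the finite members of any absolute family. Hence $h$ permutes the set of entries of those members, and these entries are absolute points. In particular, any finitely many absolute points lie in a finite set $F$ permuted by every embedding. The fibres of members of $\mathcal O$ over tuples from $F$ form an absolute family.

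(3) If $R$ is finite, this was just shown. Otherwise write $\bar u=\bar c\,\bar u'$, with $\bar c$ in $A$ and all entries of $\bar u'$ generic. The limit fibre at $\bar u'$ contains $\bar c$. By maximality it has rank zero, so it is a finite absolute relation. ∎

The next proof combines Lemma 3.2 with the induction on Morley rank used in [AMed, Section 2].

**Lemma 3.3.** Every absolute relation $R$ is a Boolean combination of absolute mutually algebraic relations.

**Proof.** We use induction on the Morley rank $\rho$ of $R$, and then on the number of $H$-orbits of rank $\rho$ in $R$. The case $\rho=0$ follows from Lemma 3.2(3).

Suppose $\rho>0$. Choose $\bar c\,\bar u_1\dots\bar u_\rho\in R$, with $\bar c$ in $A$ and the $\bar u_i$ in distinct components. By Lemma 3.2, $R_0=R(\bar c,\bar x_1,\dots,\bar x_\rho)$ is absolute. Let $E_i$ be the set of tuples lying in exactly the same limit fibres of $R_0$ as $\bar u_i$, where limits are taken in all the variables other than $\bar x_i$. Then $E_i$ is absolute. It is contained in the limit fibre at $(\bar u_l)_{l\ne i}$, so it has rank one.

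The rank-one tuples of $E_i$ have, between them, finitely many entries in $A$, and these are absolute points. Delete from $E_i$ all tuples containing one of these points. The resulting relation, still called $E_i$, is absolute and contains $\bar u_i$. Each element occurs in finitely many of its tuples, so by compactness it is mutually algebraic.

Put $\Pi=\{\bar c\}\times E_1\times\dots\times E_\rho$. A tuple $\bar c\,\bar v_1\dots\bar v_\rho\in\Pi$ of rank $\rho$ has the $\bar v_i$ in distinct components. Move the $\bar u_i$ by $H$ into other components, and then replace $\bar u_i$ by $\bar v_i$, one index at a time. By the definition of $E_i$, each replacement preserves $R_0$. Thus every rank-$\rho$ tuple of $\Pi$ lies in $R$, and the inductive hypothesis applies to $R\mathbin\triangle\Pi$. ∎

**Proposition 3.4.** Let $a$ be generic.

1. Every element of $C(a)$ lies in a finite set defined over $a$ by an existential formula.
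2. Every element with the same existential type as $a$ is generic.

**Proof.** Let $\mathcal B$ be the set of absolute mutually algebraic relations. Preimages under embeddings preserve mutual algebraicity, so $\mathcal B$ is a directed union of absolute families. Each of these families gives a graph of bounded degree, in which two elements are adjacent when they occur in a common tuple of a member. An embedding maps each ball of such a graph injectively into the ball of the same radius about the image of its centre.

Let $K(x)$ be the connected component of $x$ in the union of these graphs. By Lemma 3.3, a $\mathcal B$-isomorphism between two distinct sets $K(x)$ and $K(x')$ extends to an automorphism that exchanges them and fixes everything else.

Adjacent elements are interalgebraic, so $K(a)\subseteq C(a)$. If $y\in C(a)\setminus K(a)$, we could exchange $K(y)$ with an $H$-image in another component while fixing $a$. This is impossible, so $K(a)=C(a)$. This use of connected components goes back to [HLZ].

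(1) Suppose $y\in C(a)$ is a counterexample. Every existential formula over $a$ that holds of $y$ then holds of a generic $y'\notin C(a)$. By saturation, some embedding fixes $a$ and sends $y$ to $y'$. But such an embedding maps $K(a)$ into itself.

(2) Suppose $y$ and $a$ have the same existential type. There are embeddings $g,f$ with $g(a)=y$ and $f(y)=a$. Corresponding balls about $a$ and $y$ therefore have equal size, and $g$ maps $K(a)$ onto $K(y)$.

Since $A$ is countable, there is a generic $a'$ with $g(a')$ generic. Counting balls again shows that $g$ maps $K(a')$ onto $K(ga')$. Choose $h\in H$ with $h(a)=a'$. Since $g^{-1}$ permutes $\mathcal B$ and $h$ preserves each of its members, $ghg^{-1}:K(y)\to K(ga')$ is a $\mathcal B$-isomorphism. Hence $y$ is generic. ∎

**Corollary 3.5.** In a computable model with finite basis $a_1,\dots,a_k$, where $k\geq1$, the sets $A,C(a_1),\dots,C(a_k)$ are $\Delta^0_2$.

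**Proof.** We have $y\in A$ if and only if some existential formula holds of exactly one of $y$ and $a_1$. We have $y\in C(a_l)$ if and only if $a_l$ lies in a finite set existentially defined over $y$. So these finitely many sets are $\Sigma^0_2$, and they partition the model. ∎

## 4 Bonds and arrays of components

**Throughout this section, every relation symbol has arity at most $r$. Until Theorem 4.5, the components are infinite.**

We seek an infinite computably enumerable (c.e.) subset of a component. The first step is to find the smallest scale at which relations hold a component together.

A *block system* is an $H$-invariant partition of $\mathbb M\setminus A$ into finite blocks, each contained in a component. Given a tuple $\bar w$ and a block $P$, form $\bar w^P$ by moving the entries in $P$, using an element of $H$, into a component not met by $\bar w$. Given a component $C$, form $\bar w^C$ by doing this successively for every block of $C$ met by $\bar w$. Both tuples are well defined up to $H$. Entries are always counted with multiplicity.

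**Definition 4.1.** A block system is *$m$-free* if $R(\bar w)\leftrightarrow R(\bar w^P)$ whenever $R$ is a relation symbol and $\bar w$ has at most $m$ entries in the component containing $P$.

**Lemma 4.2.** The system of singletons is $1$-free, and no block system is $r$-free.

**Proof.** The first statement follows from Fact 2.1. In an $r$-free system, moving all the blocks met by a tuple into separate components does not change any relation. Hence exchanging a block with an $H$-image in another component, and fixing everything else, is an automorphism. Apply this to a block of $C(a)$ that does not contain $a$. The automorphism fixes $a$ but does not preserve $\operatorname{acl}(a)$, a contradiction. ∎

Let $m$ be maximal such that an $m$-free block system exists, and fix such a system. A *bond in $C$* is a pair $(R,\bar w)$ such that $\bar w$ has exactly $m+1$ entries in $C$, and $R(\bar w)$ and $R(\bar w^C)$ have different truth values.

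A bond meets at least two blocks of $C$, and we say that the blocks of $C$ it meets are *bonded*. For each of these blocks $P$, $m$-freeness gives $R(\bar w^P)\leftrightarrow R(\bar w^C)$. So moving any one of them changes the truth value. The *width* of a bond is the number of other components met by $\bar w$.

**Lemma 4.3.** The connected components of the graph of bonded blocks are infinite.

**Proof.** Otherwise, by transitivity, they are all finite, and their unions form a block system. Let $P^+\subseteq C$ be one of the new blocks, and let $\bar w$ have at most $m+1$ entries in $C$. If all or none of these entries lie in $P^+$, then $R(\bar w)\leftrightarrow R(\bar w^{P^+})$ by Fact 2.1.

In the remaining case $(R,\bar w)$ is not a bond, so $R(\bar w)\leftrightarrow R(\bar w^C)$. The tuple $\bar w^{P^+}$ has at most $m$ entries in each of the two components concerned, so also $R(\bar w^{P^+})\leftrightarrow R(\bar w^C)$. Thus the new system is $(m+1)$-free, contrary to the choice of $m$. ∎

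**Proposition 4.4.** Let $M$ be a computable model with basis $a_1,\dots,a_k$, where $r<k<\omega$. Then $C(a_1)$ has an infinite c.e. subset.

**Proof.** Regard $M$ as an elementary submodel of $\mathbb M$. Write $C_l=C(a_l)$, and let $P$ be the block of $a_1$.

First suppose that $P$ is bonded to finitely many blocks. There is then a formula $\theta(x,y)$ over $\operatorname{acl}^{eq}(\emptyset)$ which, for generic $x$, says that $x$ and $y$ lie in equal or bonded blocks. By Fact 2.3, the closure of $\{a_1\}$ under $\theta$ is c.e. It is infinite by Lemma 4.3.

Now suppose that $P$ is bonded to infinitely many blocks. Choose $t$ maximal such that infinitely many of them are bonded to $P$ by bonds of width $t$. Note that $t\le r-2$. Let $F$ be the finite union of $P$ and the blocks bonded to $P$ by bonds of larger width. Choose $h_l\in H$ with $h_l(a_1)=a_l$, taking $h_1$ to be the identity. Put $I=\{1\}\cup\{t+2,\dots,k\}$.

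A *certificate* consists of:

- a symbol $R$ with its variables divided into three groups, the first two nonempty and of total length $m+1$;
- a tuple $\bar p$ from $P$ for the first group;
- tuples $\bar y_l$ from $M$, for $l\in I$, for the second group;
- a tuple $\bar z$ from $M$ for the third group, with $a_2,\dots,a_{t+1}$ among its entries.

For every $l\in I$ we require:

(i) no entry of $\bar y_l\bar z$ lies in $h_lP$, and some entry of $\bar y_l$ lies outside $h_lF$;

(ii) $R(h_l\bar p,\bar y_l,\bar z)$ and $R(h_{l'}\bar p,\bar y_l,\bar z)$ have different truth values for every $l'\in I\setminus\{l\}$.

Condition (ii) compares $h_l\bar p$ with the rest of the finite array $(h_{l'}\bar p)_{l'\in I}$. Only the finite maps $h_l{\restriction}F$ are involved, so the set of certificates is computable.

**Claim.** In every certificate, $\bar y_1$ lies in $C_1$.

Suppose $l\in I$ and $\bar z$ misses $C_l$. The tuple $\bar y_l\bar z$ has fewer than $r$ entries, so it misses some $C_{l'}$ with $l'\ne l$. Necessarily $l'\in I$. By (i) and (ii), moving the block $h_lP$ changes the value of $R$ on $\bar w=(h_l\bar p,\bar y_l,\bar z)$. By $m$-freeness, $\bar y_l$ lies in $C_l$, and $(R,\bar w)$ is a bond in $C_l$. This bond meets a block outside $h_lF$, so its width is at most $t$. Therefore $\bar z$ meets no components other than $C_2,\dots,C_{t+1}$.

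Since $\bar z$ has fewer than $k$ entries, such an $l$ exists. It follows that $\bar z$ misses $C_1$. Applying the argument with $l=1$ proves the Claim.

Conversely, take a bond of width $t$ in $C_1$ that meets $P$ and a block outside $F$. Using $H$, move its other components to $C_2,\dots,C_{t+1}$, with $a_2,\dots,a_{t+1}$ as entries. Write its tuple as $(\bar p,\bar y,\bar z)$, where $\bar p$ lies in $P$, $\bar y$ lies in $C_1\setminus P$, and $\bar z$ misses $C_1$. Setting $\bar y_l=h_l\bar y$ gives a certificate. Hence the entries of the tuples $\bar y_1$, over all certificates, form an infinite c.e. subset of $C_1$. ∎

**Theorem 4.5.** If $k\in\operatorname{Spec}(T)$ and $r<k<\omega$, then $[1,k]\subseteq\operatorname{Spec}(T)$.

**Proof.** If the components are finite, each smaller model is obtained by deleting finitely many elements. Otherwise, fix a basis of a computable copy of $M_k$. For $1\le j\le k$, the closure of a suitable nonempty initial segment of this basis is isomorphic to $M_j$. It is $\Delta^0_2$ by Corollary 3.5, and it has an infinite c.e. subset by Proposition 4.4. Apply Lemma A.1. ∎

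## 5 Free products in arity four

The following lemma identifies the theories built here and in Section 7.

**Lemma 5.1.** Let the infinite group $G$ be the union of an increasing chain of finite groups $G_n$. Let $A_n$ be a finite, possibly empty, free $G_n$-set. For $d\le\omega$, let $W_d$ be the disjoint union of the $A_n$ and $d$ free $G$-orbits.

Interpret each symbol in all the $W_d$ by a fixed Boolean combination of equations $x\gamma=y$ and $x=c$, where $\gamma\in G$, $c\in\bigcup A_n$, and an equation with an undefined term is false. Suppose that, in the resulting structures, $A_n\subseteq\operatorname{acl}(\emptyset)$ and $x\gamma\in\operatorname{acl}(x)$. Then the infinite $W_d$ are the countable models of a disintegrated strongly minimal theory, and $W_d$ has dimension $d$.

**Proof.** In a language consisting of finitely many of the equations, each infinite $W_d$ is the union of a fixed finite structure and an infinite free $G_n$-set, for some $n$. Quantifier elimination for free actions of finite groups shows that these structures form an elementary chain of strongly minimal structures in the language of all the equations. In that language, $\operatorname{acl}(B)=\bigcup A_n\cup BG$. By hypothesis, the reduct has the same algebraic closure. ∎

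Let $(N_e)_{e\in\omega}$ list the partial computable structures with universe $\omega$. A fact is *shown* at stage $s$ if its computation halts within $s$ steps.

**Theorem 5.2.** For every $1\le\kappa\le\omega$, the intervals $[0,\kappa)$ and $[1,1+\kappa)$ are spectra of disintegrated strongly minimal theories of arity four.

**Proof.** We build a theory whose computable models are exactly those of finite dimension $d$ with $1\le d\le\kappa$. We describe a version with $\operatorname{acl}(\emptyset)$ infinite, which gives $[1,1+\kappa)$. Omitting the pieces, marks and requirements $\mathcal Q_e$ below makes $\operatorname{acl}(\emptyset)$ empty, and gives $[0,\kappa)$.

*The finite structures.* At stage $s$ we have an $\mathbb F_2$-vector space $V$ with a finite basis of *generators*, each assigned a *level*. Let $V_n$ be the span of the generators of level at most $n$. For each $1\le n\le s$ we also have a *mark* $y_n$, which is an additional independent vector outside $V$.

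For $1\le d\le\min(\kappa,s)$, the structure $X^d$ consists of $d$ copies of $V$, its *orbits*, and a copy of each $V_n\oplus\langle y_n\rangle$, its *$n$th piece*. Differences are defined only within an orbit or a piece. Each symbol is a Boolean combination of conditions $x'-x\in\Sigma$, with $\Sigma$ finite. Whenever a generator or mark $v$ is introduced, we add a binary symbol $E_v$ with $\Sigma=\{v\}$.

At each stage $s$ we add a generator of level $s$ and create the $s$th piece. Whenever a generator is added, the orbits and the relevant pieces are filled out with new elements. There are two further operations.

- To *dump* the $n$th piece, make $y_n$ and a new vector $u$ into generators of level $s+1$. Place the piece inside the first orbit as $u+V_n+\langle y_n\rangle$. Then create a new $n$th piece with a new mark.

- To *split* a generator $z$ of level $n$ into $c$ parts, first dump the pieces $n,\dots,s$. Before creating the new pieces, replace $z$ by generators $z_1,\dots,z_c$ of level $n$. Let $\iota_l$ be the linear map sending $z$ to $z_l$ and fixing the other generators and the marks. Embed the $l$th orbit by $\iota_{\min(l,c)}$, and replace every set $\Sigma$ by $\bigcup_l\iota_l\Sigma$.

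Both operations preserve all atomic facts about old elements. For dumping, every newly defined difference between old elements involves $u$. For splitting, $\iota_lw\in\bigcup_m\iota_m\Sigma$ if and only if $w\in\Sigma$.

*Requirement $\mathcal P_e$.* Put $c_e=\kappa$ if $\kappa$ is finite, and $c_e=e+1$ otherwise. This requirement works at the least level $n$ with $e<n\le s$ that it has not *served*. A level $n$ becomes unserved again whenever a piece below $n$ is dumped.

On taking up level $n$, the requirement introduces a generator $z$ of level $n$ and a symbol for the free product
$$R(x,x',y,y')\iff x'-x=z\ \wedge\ y'-y=z.$$
It waits until $N_e$ shows the following. Each number $b<n$ either has an $E_{y_i}$-neighbour for a current mark with $i<n$, or is assigned a partner $b'$. Moreover, $R(b,b',\tilde b,\tilde b')$ holds for any two numbers $b,\tilde b$ with partners.

When this happens, the requirement splits $z$ into $c_e$ parts and declares level $n$ served. It redefines $R$ to mean
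$$\bigvee_{l,m\le c_e}\Big(x'-x=z_l\ \wedge\ y'-y=z_m\ \wedge\ (l\ne m\ \vee\ y-x\in\Sigma)\Big),\tag{$*$}$$
where $\Sigma$ is the present space $V$.

This preserves $R$ on $X^d$ for $d\le c_e$. Indeed, all old $z$-edges now lie in orbits. Two edges in different orbits have different labels $l,m$, while two edges in the same orbit satisfy $y-x\in\Sigma$. For $d>c_e$, the values of this one symbol on $X^d$ may change.

*Requirement $\mathcal Q_e$.* This is the dumping strategy of [KNS]. It waits for an element $x$ of $N_e$ to show an $E_{y_n}$-neighbour, for a current mark with $n>e$. It then fixes $x$ and dumps the $n$th piece. It does the same whenever $x$ later shows a neighbour for a current mark of larger index than before.

At stage $s$, the requirements with $e<s$ take their turns in order.

*The limit.* Each $\mathcal Q_e$ dumps a given piece at most once. Each $\mathcal P_e$ returns to a level only after a lower piece has been dumped. By induction on $n$, the $n$th piece is dumped finitely often and level $n$ receives finitely many generators.

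The parts of a split generator are never split again. So the position of each element and the definition of each symbol stabilize. Lemma 5.1 applies to the span of the generators that are never split, with the final pieces as the sets $A_n$. Its hypotheses on algebraic closure are supplied by the symbols $E_v$. The limit of $X^d$ is the model of dimension $d$.

This limit is computable. A value on $X^d$ can change only when some $\mathcal P_e$ with $c_e<d$ redefines its current symbol, and there are finitely many such $e$. If $\mathcal P_e$ acts finitely often, we read its symbols after its last action. If it acts infinitely often, we read each of its symbols after that symbol ceases to be current. Only finitely much non-uniform information is required.

**Claim 1.** If $N_e$ is a model, then its dimension is at most $c_e$.

Every level $n>e$ is eventually served for good. Otherwise $\mathcal P_e$ would wait forever at the least exception, with fixed $z$ and $R$. But every element of $N_e$ lies in a final piece below $n$ or has a $z$-neighbour, so the wait would end.

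At the last service of level $n$, the marks below $n$ are final. Thus every generic number $b<n$ is assigned a partner. By $(*)$, among any $c_e+1$ of these numbers, two have the same label, and so differ by a vector of $V$. These two are dependent. As $n$ is arbitrary, Claim 1 follows.

**Claim 2.** No $N_e$ is a model of dimension zero.

Otherwise $\mathcal Q_e$ eventually chooses an element $x$, which lies in some final piece $m$. After $\mathcal Q_e$ dumps piece $n$, the element $x$ has an edge in a direction of level greater than $n$. Hence $m$ exceeds every index at which $\mathcal Q_e$ acts. Once $x$ shows the final mark of piece $m$, the requirement dumps that piece, a contradiction.

The two claims exclude all unwanted models. ∎

**Remark 5.3.** Omit the requirements $\mathcal P_e$, and also build a structure $X^\omega$ that receives a new orbit at each stage. The two versions then give the known spectra $[0,\omega]$ and $[1,\omega]$ in a binary language.

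## 6 Spectra in bounded arity

We can now combine the upper bound with the examples.

**Theorem 6.1.** Let $r\ge4$.

1. Every nonempty interval $[0,\alpha)$ or $[1,\alpha)$, with $\alpha\le\omega+1$, is the spectrum of a disintegrated strongly minimal theory of arity at most four. In particular, there are infinitely many such spectra.
2. If $T$ is disintegrated, strongly minimal and of arity at most $r$, then $\operatorname{Spec}(T)\cap\omega$ is an interval $[0,\alpha)$ or $[1,\alpha)$, or a subset of $[0,r]$.
3. The infinite spectra of such theories are exactly $[0,\omega)$, $[1,\omega)$, $[0,\omega]$ and $[1,\omega]$.

**Proof.** Part (1) is Theorem 5.2 together with Remark 5.3. Part (2) follows from Theorem 4.5, and part (3) follows from (1) and (2). ∎

By the ternary theorem of [AL], four is the least arity with infinitely many spectra.

## 7 Languages of unbounded arity

When the arities grow, relations can conceal which component an element belongs to, and Theorem 4.5 fails.

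**Theorem 7.1.** Let $S\subseteq\omega+1$ be finite or contain $\omega$. Suppose that $S\cap[2,\omega)$ is an initial segment of $[2,\omega)$. Then $S$ is the spectrum of a disintegrated strongly minimal theory.

The proof occupies the rest of this section. The theory will have $\operatorname{acl}(\emptyset)$ infinite, so indices and dimensions agree.

### The finite structures

At each stage we have finite groups $1=G_0<G_1<\dots<G_t$ with retractions $G_n\to G_{n-1}$. Each $G_n$ has a distinguished subgroup $K_n=G_{n-1}\times Z_n$, where $Z_n$ is an elementary abelian $2$-group. Call $\gamma\in G_n$ *odd* if some homomorphism $G_n\to\mathbb Z/2$ vanishes on $K_n$ but not on $\gamma$.

For each $d\in S$ we keep a finite structure $X^d$. It is begun at stage $d$, or at the outset if $d=\omega$. It consists of a free $G_n$-orbit $A_n$ for each $1\le n\le t$, and finitely many free $G_t$-orbits, called *long*. For finite $d$ there are $d$ long orbits, with distinguished points $a_1,\dots,a_d$. Elements of $A_n$ have *height* $n$, and elements of long orbits have infinite height.

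The *$n$-type* of a tuple of elements of height at least $n$ records its equations $x_i\gamma=x_l$ for $\gamma\in G_n$, and which entries lie in $A_n$. Each symbol has a level $n$ and holds of the tuples whose $n$-type is on its list. We maintain that *the entries of any such tuple form a $K_n$-invariant set*.

Each level $n$ has two *current* symbols:

- $U_n$ holds of $(x\gamma)_{\gamma\in G_n}$ for $x\in A_n$.
- $Q_n$ holds of $(x_i\gamma)_{i\le n,\ \gamma\in G_n}$ for any *base points* $x_1,\dots,x_n$ of height at least $n$.

Every stage ends by creating a level $n=t+1$, with $G_n=K_n$ and with $Z_n$ of rank $3^{n+1}$. We extend each long orbit, add $A_n$, and introduce $U_n$ and $Q_n$. We also add a new long orbit to $X^\omega$.

### Resets

A *reset at level $n$* uses a subgroup $Z^1<Z_n$ of index two and a homomorphism $\chi:G_t\to\mathbb Z/2$ vanishing on $K_n$. Choose $Z^2<Z^1$ of index two. Put $K^1=G_{n-1}\times Z^1$ and $K=G_{n-1}\times Z^2$. Divide the elements of height at least $n$ in $X^d$ into *classes*, as follows.

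- If $d=0$, they form one class.
- If $d=\omega$, the classes are the $K^1$-orbits.
- If $0<d<\omega$, put $a_l\gamma$ in class $l+\chi(\gamma)$ modulo $d$. For each $A_m$ with $m\ge n$, choose $o\in A_m$ and put $o\gamma$ in class $1+\chi(\gamma)$ modulo $d$.

Every class is a union of $K^1$-orbits.

Let $V$ be the free $(\mathbb Z/4)[K]$-module with a basis element $t_u$ for each $K$-orbit $u=x_uK$ in any class of any $X^d$. Put $G'=V\rtimes K$. Embed each class in its own free $G'$-orbit $oG'$ by
$$x_uh\longmapsto o\,t_uh\qquad(h\in K).$$
For $d=0$, this orbit is the new $A_n$. For $d\ne0$, these are the new long orbits, and we add a new $A_n$.

Set $t=n$, $G_n=G'$ and $K_n=K$. The retraction is $G'\to K\to G_{n-1}$. Every symbol of level at least $n$ is assigned level $n$. Its new list consists of the new $n$-types of the tuples on which it previously held, in any $X^d$. Finally, introduce new current symbols at level $n$.

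**Lemma 7.2.** If $u\ne v$, then $(t_uh)^{-1}t_vh'$ is odd and determines $(u,h,v,h')$. A reset preserves the invariant and all atomic facts about old elements.

**Proof.** The $V$-coordinate of this element is $h^{-1}t_v-h^{-1}t_u$. Since $1\ne-1$ in $\mathbb Z/4$, it determines $h,u,v$, and the $K$-coordinate then determines $h'$. Summing the coefficients of the basis vectors in $Kt_u$ modulo two shows that the element is odd.

The embeddings are $K$-equivariant, so they preserve the invariant and the symbols of level below $n$. Consider a tuple on which a symbol of level at least $n$ held. Its entries form a $K^1$-invariant set. Each entry therefore shares its class with an entry from a different $K$-orbit. By the first statement, no other old tuple has the same new type. ∎

### The construction

We use a tree of strategies. List the pairs $(e,\bar b)$ for which $\bar b$ is a tuple of numbers of length $j\notin S$, so that the $i$th pair has $j\le i$. Assign the $i$th pair to the nodes $\sigma\in\{0,1,2\}^i$. Let $m_\sigma$ be the larger of $|\sigma|$ and the last stage at which the path went to the left of $\sigma$.

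Write $m=m_\sigma$. The node *sees* a level $\lambda$ with $m<\lambda\le t$ if $N_e$ shows tuples satisfying $U_1,\dots,U_m$, and a tuple satisfying $Q_\lambda$ with base points $b_1,\dots,b_j,g,\dots,g$, with the following properties. Here $b_l\gamma$ denotes the corresponding entry of the $Q_\lambda$-tuple.

- The sets $b_lG_\lambda$ are pairwise disjoint.
- The number $g$ is least outside the $U_i$-tuples and the sets $b_lG_m$.
- The number $g$ lies in no $b_lG_{\lambda-1}$.

It sees $\lambda$ *strongly* if, in addition, $j=1$ and $g=b_1\gamma$ for an odd $\gamma\in G_\lambda$.

For strings $\alpha,\beta$, write $\alpha\prec\beta$ if $\alpha$ properly extends $\beta$ or lies to its left. This is a linear order. Each level $\lambda$ carries a string $\delta(\lambda)$, which is empty when the level is created.

At stage $s$ we define a path of length $s$. A node $\sigma$ on it may *offer* $\lambda$ with outcome $o\in\{0,1\}$ if:

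- it sees $\lambda$, strongly when $o=0$;
- $\sigma^\frown o\prec\delta(\lambda)$;
- $\lambda$ is below every level offered earlier on the path.

It chooses the least possible $\lambda$, and then the least $o$. If it cannot make an offer, its outcome is $2$.

If there are offers, let $n$ be the last level offered. Set $\delta(n)$ equal to the path up to and including that outcome, and reset level $n$ with the following data.

If the last offer has $g=b_l\gamma$ with $\gamma\in K_n$, choose $Z^1$ so that $\gamma\notin K^1$. This is possible because $\gamma\notin G_{n-1}$. Otherwise choose any $Z^1$.

Each offer $\lambda$ with outcome $0$ comes with an odd element $\gamma_\lambda$. Using the retractions, choose $\psi_\lambda:G_t\to\mathbb Z/2$ that vanishes on $K_\lambda$ and has $\psi_\lambda(\gamma_\lambda)=1$. It vanishes on $K_n$, and on $\gamma_\mu$ for $\mu<\lambda$. The offered levels are distinct, so some sum $\chi$ of the $\psi_\lambda$ takes the value $1$ on every $\gamma_\lambda$. Use this $\chi$.

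### Verification

While level $n$ exists, $\delta(n)$ decreases at each reset and has length at most $n$. There are thus fewer than $3^{n+1}/2$ such resets, so $Z_n$ is never exhausted. By induction, every level stabilizes. So does the definition of every symbol, since its level never increases.

Lemma 5.1 applies to the final groups and orbits $A_n$, because the final $U_n$ defines $A_n$ and the final $Q_n$ defines the action of $G_n$. Let $T$ be the resulting theory. By Lemma 7.2, the limit of each $X^d$ is a computable model of $T$.

For finite $d$, the least $n$ such that a given element lies in $A_n\cup\bigcup_la_lG_n$ never increases. Hence this limit has dimension $d$. In $X^\omega$, distinct long orbits never merge, so the limit has dimension $\omega$.

Now suppose that $N_e\models T$ and that $\bar b$ is independent in $N_e$, of length $j\notin S$. Let $\sigma$ be the leftmost node assigned to $(e,\bar b)$ that is visited infinitely often. Let $m$ be the final value of $m_\sigma$. Let $g$ be the least element of $N_e$ outside $A_1\cup\dots\cup A_m\cup\bar bG_m$. From now on, $\delta(n)$ and the groups have their final values unless stated otherwise.

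**Lemma 7.3.** Suppose $n>m$ and $\delta(n)$ extends $\sigma^\frown o$, where $o\in\{0,1\}$. Then $S$ has an element greater than $j$, and $g\notin A_n$. If $g=b_l\gamma$ with $\gamma\in G_n$, then $j=1$, $o=1$, and $\gamma$ is odd.

**Proof.** Consider the last reset at level $n$. It occurs at a stage at least $n$, so $m_\sigma$ is already final, as are the levels below $n$. At that stage, $\sigma$ offered some $\lambda\ge n$ using a tuple $\bar w$ of $N_e$.

The reset gave the symbol $Q_\lambda$ its final list. So $\bar w$ has the $n$-type of the image of a tuple $\bar w'$ that satisfied $Q_\lambda$ in some $X^d$. Equalities and the action of $G_{n-1}$ are preserved. In particular, the number $g$ used in the offer is our $g$.

Let $b'_l$ and $g'$ be the corresponding entries of $\bar w'$. Then $g'\notin b'_lK^1$ for every $l$. If $\lambda>n$, this holds because $K^1\le G_{\lambda-1}$ before the reset. If $\lambda=n$, it holds by the choice of $Z^1$.

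If $d=0$, then $\bar w$ lies in $A_n$. This is impossible when $j>0$, and $j=0$ is excluded because $j\notin S$. Thus $d>0$ and $g\notin A_n$. The $b'_l$ lie in distinct classes, so $j\le d$, and hence $j<d$.

Suppose $g=b_l\gamma$ with $\gamma\in G_n$. Then $g'$ and $b'_l$ lie in the same class, so $d\ne\omega$. Since $j\notin S$, $d\in S$ and $1\le j<d<\omega$, the hypothesis on $S$ gives $j=1$. If $o=0$, our choice of $\chi$ put $g'$ and $b'_1$ in different classes. Hence $o=1$. Finally, $g'$ and $b'_1$ lie in different $K$-orbits, so $\gamma$ is odd by Lemma 7.2. ∎

**Proof of Theorem 7.1.** Suppose that $\bar b$ is a basis of $N_e$. Let $n>m$ be least with $g\in A_n\cup\bar bG_n$. Put $o=0$ if $j=1$ and $g=b_1\gamma$ with $\gamma\in G_n$ odd, and put $o=1$ otherwise.

Since $n>m$, the string $\delta(n)$ is not to the left of $\sigma$. By Lemma 7.3, it extends no $\sigma^\frown o'$ with $o'\le o$. Therefore $\sigma^\frown o\prec\delta(n)$.

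From some stage on, $\sigma$ sees $n$, strongly if $o=0$. Also, from some stage on no level at most $n$ is offered, since such an offer would cause a reset at a level at most $n$. But at its next visit $\sigma$ can offer $n$, a contradiction. So no finite $j\notin S$ belongs to $\operatorname{Spec}(T)$.

Finally, suppose that $\omega\notin S$ and that $N_e$ has infinite dimension. Then $S$ is finite. Choose an independent $\bar b$ whose length exceeds every element of $S$, and take $n=m+1$ and $o=1$. Lemma 7.3 again gives $\sigma^\frown o\prec\delta(n)$, and the same contradiction follows. ∎

**Corollary 7.4.** The set $[2,\omega]$ is the spectrum of a disintegrated strongly minimal theory, but of no such theory of bounded arity.

**Proof.** Combine Theorems 7.1 and 4.5. ∎

## Appendix A. Copying a $\Delta^0_2$ submodel

The following finite injury argument is of a standard kind; compare [KNS, AL].

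**Lemma A.1.** Let $M$ be computable and strongly minimal. Let $X\prec M$ be $\Delta^0_2$ and contain an infinite c.e. set $W$. Then $X$ has a computable presentation.

**Proof.** We may assume that $W$ is computable. Choose a computable approximation $(X_s)$ to $X$ with $W\subseteq X_s$ for all $s$. We build an increasing sequence of finite structures $D$, in increasing finite sublanguages, together with embeddings $f:D\to M$.

Requirement $2n$ restrains $n$, and is unmet at stage $s$ if $n\in D$ and $f(n)\notin X_s$. Requirement $2n+1$ is unmet if $n\in X_s\setminus f(D)$, and it restrains $f^{-1}(n)$ when $n\in X_s\cap f(D)$. At stage $s$, take the least unmet requirement $p\le s$, if there is one. Let $E\subseteq D$ be the set restrained by earlier requirements. Then $f(E)\subseteq X_s$.

If $p=2n+1$, add a new element and map it to $n$. If $p=2n$, search simultaneously for:

(a) an embedding $f':D\to M$ that agrees with $f$ on $E$ and has $f'(n)\in W$;

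(b) a later stage at which the approximation changes on $f(E)\cup\{f(n)\}$.

If (b) never occurs, then $f(E)\subseteq X$ and $f(n)\notin X$. So $f(n)$ is not algebraic over $f(E)$. The possible images of $n$ then form a cofinite set, and (a) succeeds. In case (a), replace $f$ by $f'$. In case (b), leave $f$ unchanged. End every stage by adding a new element and the next symbol to $D$, copying their facts from $M$.

By induction, each requirement is eventually met permanently, with fixed restraint. For requirement $2n$, once the earlier requirements have settled, $f(n)$ changes at most once, to an element of $W$. It must change if its value lies outside $X$, since (b) eventually ceases to occur. For requirement $2n+1$, once the earlier requirements and $X_s(n)$ have settled, at most one action is needed. The limit of the maps $f$ is therefore an isomorphism from the computable structure $\bigcup D$ onto $X$. ∎
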